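\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Gaussian Universality under Growing Blocks and the\\ Optimal Margin of Dense Associative Memories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dense associative memory stores binary patterns as local minima of a polynomial energy of degree $p$. Gardner's problem asks how many random patterns the best couplings can store with a given margin. Its classical solution treats the neurons as separate perceptrons. This is not possible in a network with an energy, where each coupling is shared by $p$ neurons. We solve the problem for every $p\ge3$ and every positive margin. With $N$ neurons and $\alpha\binom{N-1}{p-1}$ patterns, the threshold for margin $\kappa$ is given by
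\[
\frac1\alpha=p\,\min_{b\in\R}\Big\{\E(\kappa-b-g)_+^2+\frac{b^2}{p-1}\Big\},\qquad g\sim\mathcal N(0,1).
\]
In particular, a cubic energy can store $1.006\binom{N-1}{2}$ random patterns without a single wrong bit. The proof combines a diagram expansion with a min-max comparison, and yields Gaussian universality for dependent blocks of diverging size. A repair step then turns approximate solutions into exact ones.
\end{abstract}

\section{Introduction}\label{sec:intro}

Hopfield networks \cite{Hop} store patterns as local minima of a quadratic energy. Energies of higher degree $p$ were studied soon afterwards \cite{AA,BV,Gar87,New}, and are now known as dense associative memories \cite{KH}. Put $d=\binom{N-1}{p-1}$, the number of couplings seen by one of the $N$ neurons. The number of random patterns that can be stored depends on how the couplings are chosen:
\begin{itemize}
\item \emph{Hebbian couplings.} The outer-product rule stores order $d/\log N$ patterns exactly \cite{VB2,KH}. It reaches order $d$ if a fraction of wrong bits is tolerated \cite{New}.
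\item \emph{Optimal couplings without an energy.} If every neuron has its own couplings, the problem splits into $N$ perceptrons. Cover's count \cite{Cov} caps the load at $(2+o(1))d$, and Gardner's formula \cite{Gar88} describes the price of a margin for a perceptron with independent inputs.
\item \emph{Optimal couplings with an energy.} Now the couplings form a symmetric tensor and the $N$ perceptrons are tied together. Cover's bound still applies, but it does not see the symmetry. To our knowledge, the sharp constant has not been determined for any $p\ge3$.
\end{itemize}

This paper settles the third case at every positive margin. Our result parallels one of Mallory, Huang and Austern \cite{MHA}. They show that a classifier trained on dependent blocks of observations feels the dependence only through the covariance of a block, and that a Gaussian min-max comparison which keeps this covariance computes the limit. Storage is a classification problem of this kind, since each pattern supplies a block of $N$ dependent linear constraints. However, the blocks in \cite{MHA} have bounded size, while ours grow, and we must satisfy every constraint rather than control an average loss. We therefore give a new proof of their principle in this setting, and add an argument that removes the last violated constraints.

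\subsection{Model Overview}

Let $X\in\{\pm1\}^{N\times P}$ have independent uniform entries. Its columns $\xi^1,\dots,\xi^P$ are the patterns. For $S\subset[N]$ write $x_S=\prod_{i\in S}x_i$. A \emph{coupling} is a real array $J=(J_S)$ indexed by the $D=\binom Np$ subsets of size $p$, and its energy is $-d^{-1/2}\sum_SJ_Sx_S$. Flipping neuron $i$ in pattern $\mu$ raises the energy by twice the \emph{margin}
\begin{equation}\label{eq:design}
(A_NJ)_{i\mu}:=\frac1{\sqrt d}\sum_{S\ni i}J_S\,\xi^\mu_S .
\end{equation}
All patterns are strict local minima exactly when all $NP$ margins are positive. With $\|J\|^2:=D^{-1}\sum_SJ_S^2$, the optimal margin is
\begin{equation}\label{eq:kappa}
\kappa_N:=\max_{\|J\|\le1}\ \min_{i,\mu}\ (A_NJ)_{i\mu}\ \ge\ 0 .
\end{equation}
We fix $p$ and let $N\to\infty$ with $P/d\to\alpha\in(0,\infty)$.

\subsection{Summary of Results}

\begin{enumerate}
\item[(i)] \emph{Universality.} For $p\ge3$, the optimal margin converges to an explicit limit, which is also the limit for a Gaussian model with correlated blocks (Theorem~\ref{thm:main}).
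\item[(ii)] \emph{Min-max comparison.} The design $A_N$ has a limit that splits into two terms, one for each term of Gordon's auxiliary problem (Theorem~\ref{thm:limit}). This gives matching primal and dual certificates (Proposition~\ref{prop:minmax}).
\item[(iii)] \emph{Storage capacity.} We obtain the sharp capacity at every margin $\kappa>0$, and error-free storage up to the limit of these capacities as $\kappa\downarrow0$ (Corollary~\ref{cor:cap}).
\end{enumerate}
Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:overview} outlines the proofs, which are completed in the appendix.

\section{Definitions}\label{sec:defs}

The limiting number of couplings per constraint is
\[
\beta:=\lim\frac{D}{NP}=\frac1{p\alpha}.
\]
For a standard normal $g$ and $\kappa\ge0$, let
\begin{equation}\label{eq:I}
\cI_p(\kappa):=\min_{b\in\R}\Big\{\E(\kappa-b-g)_+^2+\frac{b^2}{p-1}\Big\}.
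\end{equation}
This function is convex, continuous, strictly increasing and unbounded. Let $\kappa_*=\kappa_*(\alpha)$ solve $\cI_p(\kappa_*)=\beta$ if $\cI_p(0)<\beta$, and let $\kappa_*=0$ otherwise. Then $\kappa_*$ is continuous in $\alpha$.

If $|J_S|=1$ for all $S$, the $N$ margins of a uniformly random pattern have covariance
\[
\Sigma:=I_N+\frac{p-1}{N-1}\big(\one\one^\top-I_N\big).
\]
The \emph{Gaussian surrogate} replaces the margins of pattern $\mu$ by $D^{-1/2}G_\mu J$. Here the $G_\mu$ are independent $N\times D$ matrices with independent $\mathcal N(0,\Sigma)$ columns. We write $\kappa_N^G$ for the resulting value of \eqref{eq:kappa}.

The symbol $|\cdot|$ denotes the Euclidean norm. Couplings carry the inner product associated with $\|J\|$, and $N\times P$ arrays carry $\langle Y,Y'\rangle=(NP)^{-1}\sum_{i,\mu}Y_{i\mu}Y'_{i\mu}$. The adjoint of $A_N$ is then
\begin{equation}\label{eq:adjoint}
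(A_N^*\Lambda)_S=\frac{D}{NP}\,\frac1{\sqrt d}\sum_{\mu}\xi_S^\mu\sum_{i\in S}\Lambda_{i\mu}.
\end{equation}
``With high probability'' means with probability tending to one.

\section{Universality of the Margin Under Growing Blocks}\label{sec:main}

\begin{theorem}[Optimal margin]\label{thm:main}
Let $p\ge3$ and $P/d\to\alpha\in(0,\infty)$. Then
\[
\kappa_N\xrightarrow{\ \P\ }\kappa_*(\alpha)\qquad\text{and}\qquad\kappa_N^G\xrightarrow{\ \P\ }\kappa_*(\alpha).
\]
\end{theorem}

The first limit is proved in Appendix~\ref{app:main} and the second in Appendix~\ref{app:gauss}. Each correlation in $\Sigma$ tends to zero, yet together they change the answer. The matrix $\Sigma$ has eigenvalue $p$ in the direction $\one$, which makes it cheap to raise all margins of a pattern by a common amount $b$. Setting $b=0$ in \eqref{eq:I} recovers Gardner's formula for independent constraints.

\subsection{Discussion of Assumptions}\label{sec:discuss}

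The condition $p\ge3$ is used in an essential way: two subsets of size $p-1$ of a $p$-set must intersect. At $p=2$ and $\kappa=0$, formula \eqref{eq:I} gives $\alpha\approx1.28$. This is the value that Gardner, Gutfreund and Yekutieli \cite{GGY} found by the replica method for strongly diluted symmetric networks. Simulations of fully connected quadratic networks instead give a capacity between $1.5$ and $1.7$ \cite{HSK}. We make no claim about $p=2$.

The theorem concerns the normalized margin. When $\kappa_*=0$, it shows that any coupling which stores the patterns does so with vanishing margin. It does not rule out that such a degenerate coupling exists.

\section{A Min-Max Comparison for the Tensor Design}\label{sec:minmax}

For the surrogate, the convex Gaussian min-max theorem (CGMT) replaces a bilinear form by two decoupled terms. In the first, the coupling produces a Gaussian vector of margins. In the second, the multiplier produces a vector whose length is measured by the block covariance. We show that $A_N$ has the same structure in the limit, although it contains no Gaussian matrix.

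Let $\cH$ be the $L^2$ space of a countable family of independent standard Gaussians. A \emph{polynomial} is a polynomial in finitely many of them. Let $\Gamma:\cH\to\cH$ multiply constants by $\sqrt p$ and fix all mean-zero variables.

\begin{theorem}[Limit of the design]\label{thm:limit}
Let $p\ge3$ and $P/d=\alpha+O(1/N)$. There are a Hilbert space $\cJ\neq\{0\}$ and linear isometries $U:\cJ\to\cH$ and $V:\cH\to\cJ$, with every element of the range of $U$ a centered Gaussian, such that the operator
\begin{equation}\label{eq:A}
A:=U+\sqrt\beta\,\Gamma V^*
\end{equation}
has the following properties.
\begin{enumerate}
\item[(i)] $AA^*$ maps polynomials to polynomials.
\item[(ii)] There is a linear map $f\mapsto f_N$ from polynomials to $N\times P$ arrays depending on $X$, which sends $1$ to the all-ones array, such that the following holds. Build an array $Q$ from arrays $f_N$ by a fixed finite sequence of linear combinations, entrywise products and applications of $A_NA_N^*$. Build $q\in\cH$ from the corresponding $f$ in the same way, using $AA^*$. Then
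\[
\max_{i\le N}\Big|\frac1P\sum_{\mu}Q_{i\mu}-\E q\Big|\xrightarrow{\ \P\ }0 .
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:limit}. Given \eqref{eq:A}, both directions of the min-max comparison are short.

\begin{proposition}[Certificates in the limit]\label{prop:minmax}
Let $\kappa>0$.
\begin{enumerate}
\item[(i)] If $\cI_p(\kappa)\le\beta$, there is $J\in\cJ$ with $\|J\|\le1$ and $AJ\ge\kappa$ almost surely.
\item[(ii)] If $\cI_p(\kappa)>\beta$, there is $\lambda\in\cH$ with $\lambda\ge0$ and $\|A^*\lambda\|<\kappa\,\E\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $\{AJ-h:\|J\|\le1,\ h\ge0\}$ is convex. It is closed, being the sum of a weakly compact set and a closed convex cone. Either it contains the constant $\kappa$, or some $\lambda$ strictly separates the two. A separating $\lambda$ must be nonnegative, and then it satisfies $\|A^*\lambda\|<\kappa\E\lambda$. So at least one of the two conclusions holds, and in each case it suffices to exclude the other.

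For $v\in\cH$,
\[
\|\Gamma^{-1}v\|^2=\operatorname{Var}(v)+\frac{(\E v)^2}p=\min_b\Big\{\E(v-b)^2+\frac{b^2}{p-1}\Big\}.
\]
Minimizing pointwise in $v$ gives, for any standard normal $g\in\cH$,
\begin{equation}\label{eq:Ivar}
\cI_p(\kappa)=\min\big\{\|\Gamma^{-1}v\|^2:\ v\in\cH,\ v\ge\kappa-g\big\}.
\end{equation}

(i) Let $\lambda\ge0$. Choose a unit vector $g$ in the range of $U$ with $\E[\lambda g]=-\|U^*\lambda\|$. By \eqref{eq:Ivar} there is $v\ge\kappa-g$ with $\|\Gamma^{-1}v\|\le\sqrt\beta$. Then
\[
\kappa\E\lambda\le\E[\lambda g]+\E[\lambda v]\le-\|U^*\lambda\|+\sqrt\beta\,\|\Gamma\lambda\|\le\|U^*\lambda+\sqrt\beta\,V\Gamma\lambda\|=\|A^*\lambda\| .
\]

(ii) Suppose that $AJ\ge\kappa$ and $\|J\|\le1$. Then $J\ne0$, and after rescaling we may take $\|J\|=1$. The variable $g=UJ$ is standard normal, and $v=\sqrt\beta\,\Gamma V^*J$ satisfies $v\ge\kappa-g$ and $\|\Gamma^{-1}v\|^2\le\beta$. This contradicts \eqref{eq:Ivar}.
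\end{proof}

\section{Applications to Storage Capacity}\label{sec:cap}

Put $\alpha_p(\kappa):=1/(p\,\cI_p(\kappa))$, and let $\Phi$ be the standard normal distribution function.

\begin{corollary}[Capacity]\label{cor:cap}
Let $p\ge3$ and $P/d\to\alpha$.
\begin{enumerate}
\item[(i)] Fix $\kappa>0$. The probability that some coupling with $\|J\|\le1$ has all margins at least $\kappa$ tends to $1$ if $\alpha<\alpha_p(\kappa)$, and to $0$ if $\alpha>\alpha_p(\kappa)$.
\item[(ii)] If $\alpha<\alpha_p(0)$, then with high probability all $P$ patterns are strict local minima of one energy of degree $p$. Moreover,
\[
\alpha_p(0)=\frac1{p\,\Phi(-b_p)},\qquad\text{where}\qquad b_p=(p-1)\,\E(g-b_p)_+ .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The probabilistic statements follow from Theorem~\ref{thm:main} and the monotonicity of $\cI_p$. The equation for $b_p$ is the first-order condition in \eqref{eq:I} at $\kappa=0$. Substituting it into the identity $\E(g-b)_+^2=\Phi(-b)-b\,\E(g-b)_+$ gives $\cI_p(0)=\Phi(-b_p)$.
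\end{proof}

The first values, rounded, are as follows.
\begin{center}
\begin{tabular}{l|ccc}
$p$&3&4&5\\\hline
$b_p$&0.436&0.549&0.636\\
$\alpha_p(0)$&1.006&0.858&0.762\\
constraints per coupling, $p\,\alpha_p(0)$&3.02&3.43&3.81
\end{tabular}
\end{center}

\emph{Sharing couplings is efficient.} A symmetric tensor has $p$ times fewer parameters than $N$ separate perceptrons. Since $b_p>0$, each parameter supports more than Cover's two constraints.

\emph{The cost of the energy grows slowly.} Gaussian tail asymptotics give $b_p^2\sim2\log p$ and $\Phi(-b_p)\sim b_p^2/p$. Hence $\alpha_p(0)\sim1/(2\log p)$ as $p\to\infty$.

\section{Related Literature}\label{sec:related}

\emph{Higher-order memories.} Baldi and Venkatesh \cite{BV,VB1} and Abbott and Arian \cite{AA} studied the maximal capacity of higher-order networks. The Hebbian rule is analyzed in \cite{Gar87,New,VB2,KH}. The calculation closest to ours is the replica treatment of diluted quadratic networks in \cite{GGY}, which was revisited in \cite{APF}. Gardner's formula for one perceptron was proved by Shcherbina and Tirozzi \cite{ST}, and by Stojnic \cite{Sto} through Gordon's inequality.

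\emph{Universality and the CGMT.} The comparison method is due to Gordon \cite{Gor}, and its convex two-sided form to Thrampoulidis, Oymak and Hassibi \cite{TOH}. For independent observations, universality is known for empirical risks \cite{MS} and for maximum margins \cite{MRSS}. The extension to dependent blocks and to covariances that are sums of Kronecker products is from \cite{MHA}. We take from that paper the form of the surrogate, and we apply its comparison theorem to the surrogate. We do not use its interpolation proof, whose constants depend on the block size.

\emph{Diagram expansions.} Bayati, Lelarge and Montanari \cite{BLM} proved universality of a convex phase transition by building polynomial certificates and then making them exact. Jones and Pesenti \cite{JP} showed that tree diagrams of a Wigner matrix behave like Hermite polynomials in independent Gaussians. Our Lemma~\ref{lem:product} adapts their observation. Graph matrices have recently given sharp constants for semidefinite programs \cite{PX}, and creation and annihilation operators serve as deterministic equivalents in \cite{BKNPW}. Correcting a residual with fresh randomness, round after round, goes back to the golfing scheme of Gross \cite{Gro}.

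\section{Proof Overview}\label{sec:overview}

\emph{The limit of the design.} We expand margins and couplings in symmetric polynomials of $X$ indexed by graphs. To leading order, $A_N$ either attaches a new pattern to a graph or undoes the last application of $A_N^*$. These two moves are the two terms of \eqref{eq:A}. For $p\ge3$ there is only one way to undo a move. The constant array is exceptional, because the $p$ neurons of a coupling contribute to it coherently, and this produces $\Gamma$.

\emph{From the limit to finite $N$.} The multiplier in Proposition~\ref{prop:minmax}(ii) can be taken to be the square of a polynomial. It then bounds $\kappa_N$ from above directly. Part (i) gives a coupling whose violations are small in mean square at every neuron.

\emph{Exact storage.} We set a small fraction of the neurons aside and add them in batches. Each old neuron is corrected by Hebbian couplings to $(p-1)$-subsets of the new batch. These couplings do not act on any other old neuron, and their noise is controlled because the batch is independent of the violations. One batch reduces the violation from $\varepsilon$ to $\varepsilon^{1.3}$. The neurons set aside receive no margin, which we remedy by averaging over several choices of them.

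\section{Conclusion and Future Work}

For dense associative memories of order at least three, the optimal margin is that of a Gaussian model with the same block covariance, and it has a closed form. We have not shown that storage with vanishing margin is impossible above $\alpha_p(0)$. We expect this to be true, but a proof seems to need control of the smallest singular values of $A_N$, which our expansion does not provide. Biased patterns and sign-constrained couplings are also left open.

\appendix

\bigskip\noindent
Appendix~\ref{app:tools} lists the results we quote. Appendix~\ref{app:limit} proves Theorem~\ref{thm:limit}. Appendices~\ref{app:main} and~\ref{app:gauss} prove the two limits in Theorem~\ref{thm:main}.

\section{Additional Notation and Standard Results}\label{app:tools}

The letter $\sC$ denotes constants that depend only on $p$ and $\alpha$ and may change from line to line. We use the following facts.
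\begin{enumerate}
\item[(F1)] \emph{Hypercontractivity} \cite{OD}. A polynomial $f$ of degree $k$ in independent uniform signs satisfies $\|f\|_{L^q}\le(q-1)^{k/2}\|f\|_{L^2}$ for $q\ge2$.
\item[(F2)] \emph{Burkholder's inequality} \cite{Bur}. Martingale differences satisfy $\|\sum_\mu\Delta_\mu\|_{L^4}\le\sC(\sum_\mu\|\Delta_\mu\|_{L^4}^2)^{1/2}$.
\item[(F3)] \emph{Convex concentration} \cite{Tal}. A convex $1$-Lipschitz function $f$ of independent uniform signs satisfies $\P(f>\E f+t)\le\sC e^{-t^2/\sC}$.
\item[(F4)] Polynomials are dense in Gaussian $L^4$. Consequently every nonnegative element of $\cH$ is an $L^2$ limit of squares of polynomials.
\item[(F5)] \emph{CGMT} (\cite[Section 5]{MHA} with one Kronecker term; see also \cite{TOH}). Let $G$ have independent $\mathcal N(0,\tilde\Sigma)$ columns, and let $z\sim\mathcal N(0,\tilde\Sigma)$ and $\zeta\sim\mathcal N(0,I)$ be independent. With $w$ and $u$ ranging over compact convex sets, put
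\[
\Psi=\max_w\min_u u^\top Gw,\qquad\psi=\max_w\min_u\big\{|w|\,u^\top z+|\tilde\Sigma^{1/2}u|\,\zeta^\top w\big\}.
\]
Then $\P(\Psi\le c)\le2\P(\psi\le c)$ and $\P(\Psi\ge c)\le2\P(\psi\ge c)$ for all $c$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:limit}: The Limit of the Design}\label{app:limit}

Put $\gamma=\alpha/(p-1)!$, so that $P=(\gamma+O(1/N))N^{p-1}$. In this appendix, implied constants may depend on the finitely many graphs involved.

\subsection{Diagrams and Power Counting}

Our graphs are finite, simple and bipartite. They have \emph{neuron} vertices, of weight $1$, and \emph{pattern} vertices, of weight $p-1$. A \emph{margin diagram} has two distinguished vertices, called terminals, one of each kind. A \emph{coupling diagram} has an unordered set of $p$ neuron terminals. All other vertices are \emph{interior}, and no interior vertex of a diagram is isolated. We write $\wt(\sigma)$ for the total weight of the interior. Isomorphisms preserve kinds and terminals, and we identify isomorphic diagrams.

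A \emph{labelling} maps neuron vertices injectively to $[N]$ and pattern vertices injectively to $[P]$. It sends the edges to a set $E\subset[N]\times[P]$, with monomial $X_E=\prod_{(i,\mu)\in E}X_{i\mu}$. Define\[
M_\sigma:=N^{-\wt(\sigma)/2}\sum X_E .
\]
For a margin diagram, the $(i,\mu)$ entry sums over the labellings that send the terminals to $i$ and $\mu$. For a coupling diagram, the $S$ entry sums over those that send the terminals onto $S$.

Monomials are orthonormal. In a given entry, distinct diagrams share no monomial, and each monomial of $M_\sigma$ occurs $|\Aut\sigma|$ times. Hence each entry of $M_\sigma$ has second moment $c_\sigma^2+O(1/N)$ for a constant $c_\sigma>0$. For a margin diagram with $r$ interior pattern vertices, $c_\sigma^2=|\Aut\sigma|\gamma^r$. Put $e_\sigma=M_\sigma/c_\sigma$. An array is \emph{negligible} if it is a combination of a fixed finite set of diagrams with deterministic coefficients of size $O(N^{-1/2})$. We write $Q\simeq Q'$ if $Q-Q'$ is negligible.

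We shall meet sums $N^{-W/2}\sum X_E$ over the labellings of a graph whose interior has weight $W-s$ and contains isolated vertices of total weight $t$. Summing over the labels of the isolated vertices shows that such a sum equals
\begin{equation}\label{eq:count}
\big(\gamma^{r}+O(1/N)\big)\,N^{(t-s)/2}\,M_{\sigma}.
\end{equation}
Here $\sigma$ is the graph without those vertices, and $r$ is the number of pattern vertices among them. We apply this to three operations. Each time, we sort terms according to which labels coincide and cancel doubled edges using $X_{i\mu}^2=1$. To \emph{toggle} an edge is to add it if it is absent and to remove it otherwise.

\smallskip\noindent(a) \emph{Entrywise product of two margin diagrams.} The terminals are shared, and interior vertices of total weight $s$ are identified. Only an identified vertex can become isolated, so $t\le s$.

\smallskip\noindent(b) \emph{$A_N$ applied to a coupling diagram $\tau$.} In \eqref{eq:design}, one terminal $v$ receives the label $i$ and the other $p-1$ become interior. Thus $W=\wt(\tau)+p-1$. If $\mu$ is a new label, then $s=t=0$ and we obtain the margin diagram $\tau^v$, in which a new pattern terminal is joined to all $p$ old terminals. Otherwise $\mu$ labels an interior vertex $\omega$, which becomes the pattern terminal, and the edges from $\omega$ to the old terminals are toggled. Then $s=p-1$, and $t\le p-1$ counts the old terminals other than $v$ whose only neighbor was $\omega$.

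\smallskip\noindent(c) \emph{$A_N^*$ applied to a margin diagram $\sigma$.} In \eqref{eq:adjoint}, the pattern terminal becomes interior and its edges to $S$ are toggled. Thus $W=\wt(\sigma)+p-1$, and $s$ is the number of interior neurons whose labels lie in $S$. If $s=0$, we obtain a coupling diagram $\sigma^+$. Its terminals are the old neuron terminal and $p-1$ new vertices, each joined only to the old pattern terminal. We have $t=0$ unless the neighborhood of the pattern terminal in $\sigma$ is labelled exactly by $S$, in which case $s=t=p-1$.

\smallskip
In all three cases $t\le s$, and the terms with $t<s$ are negligible by \eqref{eq:count}. Therefore the three operations preserve the class of combinations of diagrams with bounded coefficients, and they respect $\simeq$ on this class.

\subsection{Admissible Diagrams}

We define three families together, as the smallest ones closed under the following rules.
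\begin{enumerate}
\item For a finite multiset $\bk$ of \emph{strands}, glue its members along their terminals, keeping the interiors disjoint. Join the two terminals by one edge if $|\bk|$ is odd, and by none otherwise. The result $\sigma(\bk)$ is an \emph{admissible margin diagram}. The empty multiset gives the edgeless diagram $\varnothing$, with $M_\varnothing\equiv1$.
\item If $\sigma$ is an admissible margin diagram, then $\sigma^+$ is an \emph{admissible coupling diagram}.
\item If $\tau$ is an admissible coupling diagram and $v$ is one of its terminals, then $\tau^v$ is a strand.
\end{enumerate}

\begin{lemma}\label{lem:strand}
The interior of a strand is connected, and both terminals have a neighbor in it. The two terminals are adjacent, and the pattern terminal has exactly $p-1$ interior neighbors.
\end{lemma}

\begin{proof}
The second sentence holds by the definition of $\tau^v$. For the first, we use induction on the construction. Let $\tau=\sigma(\bk)^+$, and let $v_0$ and $\omega$ be the former terminals of $\sigma(\bk)$. The vertex $\omega$ is adjacent to the $p-1$ new terminals and to the connected interior of each member of $\bk$. So $\tau-v_0$ is connected. Also $v_0$ has a neighbor: it is $\omega$ if $\bk$ is empty, and it can be found inside any member of $\bk$ otherwise. The other terminals are leaves. Hence for each terminal $v$, the graph $\tau-v$ is connected and contains a neighbor of $v$. This graph is the interior of $\tau^v$.
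\end{proof}

It follows that the components of the interior of $\sigma(\bk)$ determine $\bk$. If $k_\sigma$ denotes the multiplicity of the strand $\sigma$ in $\bk$, it also follows that
\begin{equation}\label{eq:ck}
c_{\sigma(\bk)}^2=\prod_\sigma k_\sigma!\,c_\sigma^{2k_\sigma}.
\end{equation}

Let $\cH$ be the $L^2$ space of independent standard Gaussians $g_\sigma$ indexed by the strands. With $h_k$ the orthonormal Hermite polynomials, the variables
\[
[\sigma(\bk)]:=\prod_\sigma h_{k_\sigma}(g_\sigma)
\]
form an orthonormal basis of $\cH$, and their span is the space of polynomials. Let $\cJ$ be a Hilbert space with an orthonormal basis $[\tau]$ indexed by the admissible coupling diagrams. On finite combinations in either space, define $f\mapsto f_N$ linearly by $[\sigma]_N=e_\sigma$.

\subsection{Products}

\begin{lemma}\label{lem:product}
For polynomials $f$ and $h$, the entrywise product of $f_N$ and $h_N$ is $\simeq(fh)_N$.
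\end{lemma}

\begin{proof}
Apply (a) to a strand $\sigma$ and to $\sigma(\bk)$. A term with $t=s$ is one in which every identified vertex loses all its edges. The interior neighbors of an identified vertex must then be identified too, so the identified vertices form a union of interior components in both diagrams. By Lemma~\ref{lem:strand} there are two possibilities. Either nothing is identified, or $\sigma$ is mapped isomorphically onto one of its $k_\sigma$ copies in $\bk$. The latter can be done in $k_\sigma|\Aut\sigma|$ ways. In both cases the edge between the terminals is toggled. By \eqref{eq:count},
\[
M_\sigma M_{\sigma(\bk)}\simeq M_{\sigma(\bk+\sigma)}+k_\sigma c_\sigma^2\,M_{\sigma(\bk-\sigma)},
\]
where the product is entrywise. By \eqref{eq:ck} this reads
\[
e_\sigma e_{\sigma(\bk)}\simeq\sqrt{k_\sigma+1}\,e_{\sigma(\bk+\sigma)}+\sqrt{k_\sigma}\,e_{\sigma(\bk-\sigma)},
\]
which is the Hermite recursion. So the lemma holds for $f=g_\sigma$ and every $h$. The general case follows by induction on the degree of $f$.
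\end{proof}

\subsection{The Design Operator}

\begin{lemma}\label{lem:operator}
The rule $V[\sigma]=[\sigma^+]$ defines an isometry of $\cH$ onto $\cJ$. There is an isometry $U:\cJ\to\cH$ such that $U[\tau]$ is a combination of the strands $[\tau^v]$. With $A$ as in \eqref{eq:A}, both $A$ and $A^*$ preserve finite combinations, and on these
\[
A_Nu_N\simeq(Au)_N,\qquad A_N^*f_N\simeq(A^*f)_N .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the surviving terms.} Let $\tau=\sigma^+$ be admissible, and let $v_0$ and $\omega$ be the former terminals of $\sigma$. In (b), a term with $t=s>0$ requires $p-1$ terminals of $\tau$ that are leaves with a common neighbor. Since $p-1\ge2$, one of them differs from $v_0$, so this neighbor is $\omega$. If $\sigma\ne\varnothing$, then $v_0$ has a neighbor other than $\omega$, so these leaves are exactly the new terminals. In all cases the diagram that remains is $\sigma$. In particular $\sigma^+$ determines $\sigma$, which proves the claim about $V$.

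In (c), a term with $t=s>0$ requires the pattern terminal to have exactly $p-1$ interior neighbors. In $\sigma(\bk)$ it has $(p-1)|\bk|$. So the diagram is a strand $\tau^v$, and what remains is $\tau$. In particular $\tau^v$ determines $\tau$.

Consequently there are constants $a_\sigma,a'_\sigma,a''_{\sigma\tau}$, and a combination $U[\tau]$ of the strands $[\tau^v]$, such that
\begin{equation}\label{eq:twoterms}
A_Ne_{\sigma^+}\simeq(U[\sigma^+])_N+a_\sigma e_\sigma,\qquad A_N^*e_\sigma\simeq a'_\sigma e_{\sigma^+}+\sum_\tau a''_{\sigma\tau}e_\tau .
\end{equation}
Here $a'_\sigma>0$, and $a''_{\sigma\tau}=0$ unless $\sigma=\tau^v$ for some $v$. In each formula, the first term collects the contributions with $s=0$.

\emph{Step 2: the terms with $s=0$.} In $(A_Ne_\tau)_{i\mu}$, these are the monomials $\xi_S^\mu X_E$ in which $E$ avoids $\mu$. Such a monomial determines $S$, as the set of neighbors of $\mu$. So the $d$ sets $S\ni i$ contribute orthogonal terms, each with second moment $(1+o(1))/d$. Hence $\|U[\tau]\|=1$. Different $\tau$ give different strands, so $U$ is an isometry.

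In $(A_N^*e_\sigma)_S$, the terms with $s=0$ are the monomials $\xi_S^\mu X_E$, where $i\in S$, and $E$ comes from a labelling with terminals $(i,\mu)$ that avoids $S\setminus\{i\}$. Suppose $\sigma\neq\varnothing$ and that two pairs $(i,\mu)$ and $(i',\mu')$ give the same monomial. As $p\ge3$, there is an element of $S\setminus\{i,i'\}$. Its only neighbor is both $\mu$ and $\mu'$, so $\mu=\mu'$. By Lemma~\ref{lem:strand}, $i$ is the only element of $S$ with a neighbor other than $\mu$, so $i=i'$. Thus the $pP$ pairs contribute orthogonal terms, and
\[
(a'_\sigma)^2=\lim\beta^2\,pP/d=\beta .
\]
If $\sigma=\varnothing$, the $p$ choices of $i$ give the same monomial $\xi_S^\mu$, and $(a'_\varnothing)^2=\lim\beta^2p^2P/d=p\beta$. In other words, $a'_\sigma[\sigma^+]=\sqrt\beta\,V\Gamma[\sigma]$ for every $\sigma$.

\emph{Step 3: the remaining coefficients.} Take limits in the identity $\E\langle e_\sigma,A_Ne_\tau\rangle=\E\langle A_N^*e_\sigma,e_\tau\rangle$, using \eqref{eq:twoterms} and orthogonality. The diagrams $\sigma^+$ and $\tau^v$ have more vertices than $\sigma$ and $\tau$ respectively, so the cases $\tau=\sigma^+$ and $\sigma=\tau^v$ do not overlap. The first gives $a_\sigma=a'_\sigma$, and the second gives $a''_{\sigma\tau}=\langle[\sigma],U[\tau]\rangle$. Now \eqref{eq:twoterms} is the claim.
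\end{proof}

\subsection{Proof of the Theorem}

The range of $U$ lies in the closed span of the $g_\sigma$, so it consists of centered Gaussians. Part (i) is contained in Lemma~\ref{lem:operator}. For part (ii), Lemmas~\ref{lem:product} and~\ref{lem:operator} give $Q\simeq q_N$, and the coefficient of $e_\varnothing$ in $q_N$ is $\E q$.

If $\sigma\ne\varnothing$ is admissible, its pattern terminal is not isolated. A given monomial then occurs in $M_\sigma[i,\mu]$ for only boundedly many $\mu$. So $P^{-1}\sum_\mu e_\sigma[i,\mu]$ has $L^2$ norm $O(P^{-1/2})$. A negligible array has entries, and hence row averages, of $L^2$ norm $O(N^{-1/2})$. Therefore $P^{-1}\sum_\mu Q_{i\mu}-\E q$ is a polynomial of bounded degree with $L^2$ norm $O(N^{-1/2})$. By (F1) its fourth moment is $O(N^{-2})$. Markov's inequality and a union bound over $i$ finish the proof.\qed

\section{Proof of Theorem~\ref{thm:main}: The Network}\label{app:main}

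Adding patterns can only decrease $\kappa_N$, and $\kappa_*$ is continuous in $\alpha$. We may therefore assume that $P=\lfloor\alpha d\rfloor$. Since $p\ge3$, we have $N^2/\sC\le P\le\sC N^{p-1}$.

\subsection{The Upper Bound}

Let $\kappa>\kappa_*$, so that $\cI_p(\kappa)>\beta$. By Proposition~\ref{prop:minmax}(ii) and (F4), there is a polynomial $f$ with $\|A^*f^2\|<\kappa\E f^2$. Let $\Lambda\ge0$ be the entrywise square of $f_N$, and let $J$ attain the maximum in \eqref{eq:kappa}. Then
\[
\kappa_N\langle\Lambda,\one\rangle\le\langle\Lambda,A_NJ\rangle\le\|A_N^*\Lambda\|=\langle\Lambda,A_NA_N^*\Lambda\rangle^{1/2}.
\]
By Theorem~\ref{thm:limit}, $\langle\Lambda,\one\rangle\to\E f^2>0$, and the right side tends to $\|A^*f^2\|$, both in probability. So $\kappa_N<\kappa$ with high probability.

\subsection{An Approximate Solution}

\begin{lemma}\label{lem:approx}
Suppose that $P/d=\alpha+O(1/N)$, $\kappa>0$ and $\cI_p(\kappa)\le\beta$. For each $\varepsilon>0$, with high probability there is a coupling $J$ with
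\[
\|J\|\le1+\varepsilon\qquad\text{and}\qquad\max_i\frac1P\sum_\mu\big(\kappa-(A_NJ)_{i\mu}\big)_+^2\le\varepsilon^2 .
\]
\end{lemma}

\begin{proof}
Take the element of $\cJ$ given by Proposition~\ref{prop:minmax}(i). Projecting it onto $(\ker A)^\perp$, which is the closure of the range of $A^*$, preserves both of its properties. By (F4) there are then polynomials $h$ and $f$ with $\|A^*h\|<1+\varepsilon$ and $\|AA^*h-\kappa-f^2\|<\varepsilon$. Put $J=A_N^*h_N$. Then $\|J\|^2=\langle h_N,A_NA_N^*h_N\rangle$, and entrywise
\[
(\kappa-A_NJ)_+^2\le\big(A_NA_N^*h_N-\kappa-f_N^2\big)^2 .
\]
Both claims follow from Theorem~\ref{thm:limit}(ii).
\end{proof}

\subsection{Two Concentration Bounds}

\begin{lemma}\label{lem:four}
With high probability,
\begin{equation}\label{eq:four}
\frac1P\sum_\mu\Big(\sum_ia_iX_{i\mu}\Big)^4\le\sC|a|^4\qquad\text{for all }a\in\R^N .
\end{equation}
\end{lemma}

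\begin{proof}
For a unit vector $a$, the $\ell_4$ norm of $X^\top a$ is a convex $1$-Lipschitz function of $X$, with mean at most $(3P)^{1/4}$. Apply (F3) with $t$ a large multiple of $\sqrt N$, and take a union bound over a $\frac12$-net of the sphere with at most $5^N$ points. The supremum over the sphere is at most twice the maximum over the net, so it is at most $\sC(P^{1/4}+\sqrt N)\le\sC P^{1/4}$.
\end{proof}

\begin{lemma}\label{lem:chaos}
Let $m\ge\sqrt N$. Let $\psi_1,\dots,\psi_P\in\{\pm1\}^m$ be independent, and let the coordinates of each be distinct nonconstant monomials of degree at most $p$ in independent uniform signs.
\begin{enumerate}
\item[(i)] For every $c\in\R^P$, we have $\P\big(|m^{-1/2}\sum_\nu c_\nu\psi_\nu|^2>2|c|^2\big)\le\sC N^{-p-2}$.
\item[(ii)] Let $\Xi_\mu=m^{-1/2}\sum_{\nu\ne\mu}c_{\mu\nu}\,\psi_\mu^\top\psi_\nu$ and $\rho_\mu^2=\sum_{\nu\neq\mu}c_{\mu\nu}^2$. If $P^{-1}\sum_\mu\rho_\mu^4\le\theta^4$, then
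\[
\P\Big(\frac1P\sum_\mu|\Xi_\mu|^3>\sC\theta^3\Big)\le\sC N^{-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The squared norm minus $|c|^2$ equals $\frac2m\sum_{\nu<\nu'}c_\nu c_{\nu'}\psi_\nu^\top\psi_{\nu'}$. This has degree at most $2p$ and second moment at most $2|c|^4/m$. Apply (F1) and Markov's inequality with $q=4(p+2)$.

(ii) Split $\Xi_\mu$ into its terms with $\nu<\mu$ and those with $\nu>\mu$. By reversing the order of the patterns, it suffices to treat the first part. This is $\Xi'_\mu=\psi_\mu^\top w_\mu$, where $w_\mu=m^{-1/2}\sum_{\nu<\mu}c_{\mu\nu}\psi_\nu$. By (F1),
\[
\E\big[|\Xi'_\mu|^3\mid\psi_1,\dots,\psi_{\mu-1}\big]\le\sC|w_\mu|^3 .
\]
By (i), with probability at least $1-\sC N^{-3}$ we have $|w_\mu|^2\le2\rho_\mu^2$ for all $\mu$. On this event the conditional expectations add up to at most $\sC\sum_\mu\rho_\mu^3\le\sC P\theta^3$.

The differences between $|\Xi'_\mu|^3$ and these conditional expectations form a martingale difference sequence. By (F1) their $L^4$ norms are at most $\sC\rho_\mu^3$. By (F2) the $L^4$ norm of their sum is at most
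\[
\sC\Big(\sum_\mu\rho_\mu^6\Big)^{1/2}\le\sC\Big(\sum_\mu\rho_\mu^4\Big)^{3/4}\le\sC P^{3/4}\theta^3 .
\]
So their sum exceeds $P\theta^3$ with probability at most $\sC/P\le\sC N^{-2}$.
\end{proof}

\subsection{One Round of Repair}

From now on we absorb the factor $d^{-1/2}$ into the coupling. For an array $K$ indexed by $p$-sets, put
\[
Y_{i\mu}(K)=\sum_{S\ni i}K_S\,\xi_S^\mu .
\]
If $K=J/\sqrt d$, then $Y(K)=A_NJ$ and $\|J\|=\sqrt{p/N}\,|K|$. An array on a subset of the neurons is extended by zero. This leaves the margins of those neurons unchanged and gives the other neurons margin zero.

\begin{lemma}[Repair]\label{lem:repair}
Let $B$ and $F$ be disjoint sets of neurons, with $n=|F|\ge N^{9/10}$. Condition on the rows of $X$ in $B$, and suppose that \eqref{eq:four} holds for all $a$ supported on $B$. Let $R$ be a fixed nonnegative $B\times[P]$ array whose rows satisfy $|R_i|\le\varepsilon\sqrt P$, and put $\theta=\varepsilon(N/n)^{p/2}$. There are arrays $K'$ and $\Xi$, depending only on the rows in $B\cup F$, with $K'$ supported on subsets of $B\cup F$, such that
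\[
Y_{i\mu}(K')\ge R_{i\mu}+\Xi_{i\mu}\quad(i\in B),\qquad Y_{k\mu}(K')\ge\Xi_{k\mu}\quad(k\in F).
\]
For large $N$, with probability at least $1-\sC/N$,
\[
|K'|\le\sC\theta\sqrt N\qquad\text{and}\qquad\max_{j\in B\cup F}\frac1P\sum_\mu|\Xi_{j\mu}|^3\le\sC\theta^3 .
\]
\end{lemma}

\begin{proof}
Let $m=\binom n{p-1}$ and $z_{i\nu}=R_{i\nu}X_{i\nu}$. For $i\in B$ and $T\subset F$ with $|T|=p-1$, set
\[
K'_{\{i\}\cup T}=\frac1m\sum_\nu z_{i\nu}\,\xi_T^\nu ,
\]
and let all other entries be zero. Let $\psi_\nu=(\xi_T^\nu)_T\in\{\pm1\}^m$. Since $P/m\le\sC(N/n)^{p-1}$, we have
\begin{equation}\label{eq:Pm}
\frac{\varepsilon^2P}m\le\frac{\varepsilon^2NP}{nm}\le\sC\theta^2 .
\end{equation}
Lemma~\ref{lem:chaos}(i), applied to each $i\in B$, gives $|K'|^2\le2\sum_i|R_i|^2/m\le\sC N\theta^2$.

For $i\in B$,
\[
Y_{i\mu}(K')=R_{i\mu}+\frac1m\sum_{\nu\ne\mu}X_{i\mu}z_{i\nu}\,\psi_\mu^\top\psi_\nu .
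\]
Call the last term $\Xi_{i\mu}$. It has the form of Lemma~\ref{lem:chaos}(ii), with $\rho_\mu^2\le|R_i|^2/m\le\sC\theta^2$.

For $k\in F$, let $\psi^k_\nu$ consist of the coordinates of $\psi_\nu$ with $T\ni k$. Their number is $m'=\binom{n-1}{p-2}=(p-1)m/n$, and $m'\ge n-1$ because $p\ge3$. With $W_{\mu\nu}=\sum_{i\in B}X_{i\mu}z_{i\nu}$,
\[
Y_{k\mu}(K')=\frac1m\sum_\nu W_{\mu\nu}\,(\psi_\mu^k)^\top\psi_\nu^k .
\]
The term $\nu=\mu$ is nonnegative, since $W_{\mu\mu}=\sum_iR_{i\mu}$. Call the sum of the other terms $\Xi_{k\mu}$. It has the form of Lemma~\ref{lem:chaos}(ii), with $m'$ in place of $m$ and $\rho_\mu^2\le\frac{p-1}{nm}\sum_\nu W_{\mu\nu}^2$. By Minkowski's inequality, \eqref{eq:four} and \eqref{eq:Pm},
\[
\Big(\frac1P\sum_\mu\rho_\mu^4\Big)^{1/2}\le\frac{p-1}{nm}\sum_\nu\Big(\frac1P\sum_\mu W_{\mu\nu}^4\Big)^{1/2}\le\frac{\sC}{nm}\sum_{i,\nu}R_{i\nu}^2\le\sC\theta^2 .
\]
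Now apply Lemma~\ref{lem:chaos}(ii) to each row, and take a union bound.
\end{proof}

\subsection{The Lower Bound}

We may assume that $\kappa_*>0$. Fix $\kappa\in(0,\kappa_*)$, so that $\cI_p(\kappa)<\beta$. Let $L$ be an integer large enough that $\cI_p(\kappa)\le(1-1/L)^{p-1}\beta$.

\begin{proposition}\label{prop:most}
Let $B_0\subset[N]$ be a fixed set of size $(1-1/L)N+O(1)$. With high probability there is an array $K$ with $\sqrt{p/N}\,|K|\le1+1/L$ and
\[
Y_{i\mu}(K)\ge\kappa\,\one\{i\in B_0\}-1/L\qquad\text{for all }i\in[N]\text{ and }\mu\in[P].
\]
\end{proposition}

\begin{proof}
Let $\varepsilon_0>0$ be a small constant, depending on $p$, $\alpha$ and $L$. Put
\[
\varepsilon_{t+1}=\varepsilon_t^{1.3},\qquad\delta_t=\varepsilon_t^{1/(10p)},\qquad n_t=\lceil\delta_tN\rceil .
\]
Let $t_*=O(\log\log N)$ be the first index with $\varepsilon_{t_*}\le N^{-p}$. For $t<t_*$ we have $n_t\ge N^{9/10}$. The sum $\sum_t\delta_t$ tends to zero with $\varepsilon_0$, so we may assume that it is at most $1/(2L)$. For large $N$ we can then fix disjoint sets $F_t\subset[N]\setminus B_0$ of sizes $n_t$, for $t<t_*$. Let $B_{t+1}=B_t\cup F_t$, and define the targets
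\[
\kappa_{i,t}=\kappa\,\one\{i\in B_0\}-\sum_{u<t}\delta_u .
\]
We construct arrays $K^t$ that are supported on subsets of $B_t$, depend only on the rows in $B_t$, and satisfy
\begin{equation}\label{eq:invariant}
\max_{i\in B_t}\frac1P\sum_\mu\big(\kappa_{i,t}-Y_{i\mu}(K^t)\big)_+^2\le\varepsilon_t^2 .
\end{equation}

The network on $B_0$ has load $\alpha(1-1/L)^{-(p-1)}+O(1/N)$. By the choice of $L$, Lemma~\ref{lem:approx} applies to it. With high probability it gives an array $K^0$ that satisfies \eqref{eq:invariant} and $\sqrt{p/N}\,|K^0|\le1+\varepsilon_0$.

Suppose that $K^t$ satisfies \eqref{eq:invariant}. Apply Lemma~\ref{lem:repair} with $B=B_t$, $F=F_t$ and $R_{i\mu}=(\kappa_{i,t}-Y_{i\mu}(K^t))_+$, and put $K^{t+1}=K^t+K'$. Here $\theta\le\varepsilon_t\delta_t^{-p/2}=\varepsilon_t^{0.95}$. For $i\in B_t$ we get $Y_{i\mu}(K^{t+1})\ge\kappa_{i,t}+\Xi_{i\mu}$. For $k\in F_t$ we get $Y_{k\mu}(K^{t+1})\ge\Xi_{k\mu}$, while $\kappa_{k,t+1}\le-\delta_t$. So for every $j\in B_{t+1}$,
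\[
\big(\kappa_{j,t+1}-Y_{j\mu}(K^{t+1})\big)_+^2\le\big(|\Xi_{j\mu}|-\delta_t\big)_+^2\le\frac{|\Xi_{j\mu}|^3}{\delta_t}.
\]
The average over $\mu$ is at most $\sC\varepsilon_t^{2.85}/\delta_t\le\sC\varepsilon_t^{2.8}$, which is at most $\varepsilon_{t+1}^2=\varepsilon_t^{2.6}$ if $\varepsilon_0$ is small. This is \eqref{eq:invariant} for $t+1$.

The hypothesis of Lemma~\ref{lem:repair} on the rows in $B_t$ is determined by those rows, and it holds for all $t$ on the event of Lemma~\ref{lem:four}. So the construction reaches $t_*$ except with probability $o(1)+\sC t_*/N=o(1)$.

Take $K=K^{t_*}$. By \eqref{eq:invariant}, no margin of a neuron in $B_{t_*}$ is below its target by more than $\varepsilon_{t_*}\sqrt P=o(1)$. Neurons outside $B_{t_*}$ have margin zero. Finally,
\[
\sqrt{p/N}\,|K|\le1+\varepsilon_0+\sC\sum_t\varepsilon_t^{0.95}\le1+1/L
\]
if $\varepsilon_0$ is small.
\end{proof}

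To finish, partition the neurons into $L$ groups of size $N/L+O(1)$. Apply Proposition~\ref{prop:most} $L$ times, with $B_0$ the complement of each group in turn, and let $\bar K$ be the average of the resulting arrays. Every neuron lies in $B_0$ in all but one of these applications. Margins are linear and the norm is convex, so with high probability
\[
\min_{i,\mu}Y_{i\mu}(\bar K)\ge\Big(1-\frac1L\Big)\kappa-\frac1L\qquad\text{and}\qquad\sqrt{p/N}\,|\bar K|\le1+\frac1L .
\]
Hence $\kappa_N\ge((L-1)\kappa-1)/(L+1)$ with high probability. As $L$ can be taken arbitrarily large and $\kappa$ arbitrarily close to $\kappa_*$, this and the upper bound give $\kappa_N\to\kappa_*$ in probability.\qed

\section{Proof of Theorem~\ref{thm:main}: The Gaussian Surrogate}\label{app:gauss}

Stack the $G_\mu$ into an $NP\times D$ matrix $G$. Its columns have covariance $\tilde\Sigma$, the block diagonal matrix with $P$ blocks equal to $\Sigma$. Then $\kappa_N^G=\Psi$ in (F5), where $w=J/\sqrt D$ ranges over the unit ball and $u$ over the probability simplex. In the auxiliary problem it is optimal to take $w$ parallel to $\zeta$, and the objective is then linear in $|w|$. So
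\[
\psi=\Big(\min_u\big\{u^\top z+|\zeta|\,|\tilde\Sigma^{1/2}u|\big\}\Big)_+ .
\]
We have $|\zeta|\,|\tilde\Sigma^{1/2}u|=\max\{u^\top v:\ v^\top\tilde\Sigma^{-1}v\le|\zeta|^2\}$. By the minimax theorem, for $\kappa>0$,
\begin{equation}\label{eq:AOevent}
\psi\ge\kappa\quad\Longleftrightarrow\quad\frac1P\sum_\mu\ \min_{v\ge\kappa-z_\mu}\frac{v^\top\Sigma^{-1}v}N\le\frac{|\zeta|^2}{NP},
\end{equation}
where $z_\mu\in\R^N$ is the $\mu$th block of $z$. The right side of the inequality tends to $\beta$ in probability.

The matrix $\Sigma$ has eigenvalue $p$ on $\one$ and eigenvalue $1-\frac{p-1}{N-1}$ on $\one^\perp$. As in the derivation of \eqref{eq:Ivar}, the $\mu$th term on the left therefore equals
\[
\big(1+O(1/N)\big)\min_b\Big\{\frac1N\sum_i(\kappa-b-z_{i\mu})_+^2+\frac{b^2}{p-1}\Big\}.
\]
The square root of this minimum is an $N^{-1/2}$-Lipschitz function of $z_\mu$. The vector $\Sigma^{-1/2}z_\mu$ is standard Gaussian, and $\E|z_\mu-\Sigma^{-1/2}z_\mu|^2=O(1)$. By the law of large numbers and convexity in $b$, the minimum tends to $\cI_p(\kappa)$ in probability. It is bounded in $L^2$, as one sees by taking $b=0$, so the convergence also holds in $L^1$. Hence the left side of the inequality in \eqref{eq:AOevent} tends to $\cI_p(\kappa)$ in probability. It follows that $\psi\to\kappa_*$ in probability, and (F5) gives the same limit for $\kappa_N^G$.\qed

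\end{document}
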